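\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\d{\,\mathrm{d}}
\def\embed{\hookrightarrow}
\def\Pol{\mathcal{P}}
\def\Rz{\mathcal{I}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strict s-numbers of non-compact Sobolev embeddings]{Sharp decay of strict s-numbers of non-compact Sobolev embeddings of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bernstein and Isomorphism numbers of the limiting embedding of $V_0^mL^{d/m,1}$ into continuous functions have order $n^{-m/d}$ for every $1\le m\le d$. For the non-compact embeddings of $V_0^mL^{p,q}$ into $L^{p^*,r}$, $q<r$, we find the exact order $n^{-\min\{m/d,\,1/q-1/r\}}$. The same formula holds for $p=d/m$ with Lorentz--Zygmund targets, which include the exponential space of Trudinger. For the first-order embedding into continuous functions we compute the Approximation, Gelfand and Kolmogorov numbers exactly. We also show that the natural extension of the one-dimensional formula for the Bernstein numbers holds only for $n\le2$.
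\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the behaviour of strict $s$-numbers of Sobolev embeddings on the borderline of compactness. The Approximation, Gelfand and Kolmogorov numbers of a non-compact map stay away from zero. Its Bernstein numbers $b_n$ may still tend to zero, in which case the map is called finitely strictly singular, and one asks for the rate.

We first review what is known. Throughout, $d\ge2$, $1\le m\le d$, $\Omega\subseteq\R^d$ is a non-empty bounded open set, and $1/p^*=1/p-m/d$. The space $V_0^mX(\Omega)$ consists of the functions whose extension by zero is $m$ times weakly differentiable with $|\nabla^mu|\in X(\Omega)$. It carries the norm $\|\nabla^mu\|_X$. The symbol ``$\asymp$'' denotes two-sided estimates with constants independent of $n$.

Bourgain and Gromov \cite{BG89} proved that the embeddings $V_0^1L^1\embed L^{d/(d-1)}$ and $V_0^dL^1\embed L^\infty$ are finitely strictly singular. Lang and Musil \cite{LM19} showed that, on a cube $Q$,
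\begin{equation}\label{eq:LM}
 b_n\bigl(V_0^1L^{d,1}(Q)\embed C(Q)\bigr)\asymp n^{-1/d},
\end{equation}
and Lang and Mihula \cite{LM23} obtained the order $n^{-m/d}$ for $V_0^mL^p\embed L^{p^*}$, $p<d/m$. For Lorentz spaces with $p<d/m$ and $q<r$, Chuah, Lang and Yao \cite{CLY26} proved that for every $\varepsilon>0$
\begin{equation}\label{eq:CLY}
 c\,n^{-(\frac1q-\frac1r)}\le b_n\bigl(V_0^mL^{p,q}\embed L^{p^*,r}\bigr)
 \le C_\varepsilon\, n^{-\min\{\frac1{p+\varepsilon},\frac1q\}\left(1-\max\{\frac qr,\frac p{p^*}+\varepsilon\}\right)}.
\end{equation}
The two sides agree when $q>p$ and $q/r>p/p^*$. For $q=r$ the embedding is not even strictly singular \cite{LM23,CLY26,LM25}.

This leaves open the true rate in \eqref{eq:CLY}, as well as the higher-order form of \eqref{eq:LM}. For the latter, factoring through the first-order embedding gives only the upper bound $Cn^{-1/d}$. We begin with embeddings into continuous functions.

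\begin{theorem}\label{thm:C}
Let $1\le m\le d$. If $s_n$ is the $n$-th Bernstein or Isomorphism number, then
\begin{equation}\label{eq:mainC}
 s_n\bigl(V_0^mL^{d/m,1}(\Omega)\embed C(\Omega)\bigr)\asymp n^{-\frac md}.
\end{equation}
The Approximation, Gelfand and Kolmogorov numbers of this embedding are $\asymp1$.
\end{theorem}

The case $m=1$ is the main theorem of \cite{LM19}, and the embedding with $m=d$ is the one studied in \cite{BG89}. The rate does not change for smaller domain spaces.

\begin{corollary}\label{cor:X}
Let $X(\Omega)$ be a Banach function space with $X(\Omega)\embed L^{d/m,1}(\Omega)$. Then the Bernstein and Isomorphism numbers of $V_0^mX(\Omega)\embed C(\Omega)$ are $\asymp n^{-m/d}$.
\end{corollary}

Our second result covers the rest of the Sobolev--Lorentz scale. Below, $Z^{q,r}$ is the Lorentz--Zygmund space $L^{\infty,r;\,1/q-1/r-1}$, defined in \eqref{eq:Zdef}. Thus $Z^{q,q}$ is the Brezis--Wainger space and $Z^{q,\infty}=\exp L^{q'}$.

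\begin{theorem}\label{thm:L}
Let $1\le m<d$ and assume one of the following:
\begin{enumerate}[\rm(i)]
\item $1<p<d/m$, $0<q<r\le\infty$ and $Y=L^{p^*,r}$;
\item $p=q=1<r\le\infty$ and $Y=L^{p^*,r}$;
\item $p=d/m$, $1<q<r\le\infty$ and $Y=Z^{q,r}$.
\end{enumerate}
If $s_n$ is the $n$-th Bernstein or Isomorphism number, then
\begin{equation}\label{eq:mainL}
 s_n\bigl(V_0^mL^{p,q}(\Omega)\embed Y(\Omega)\bigr)\asymp n^{-\min\{\frac md,\,\frac1q-\frac1r\}}.
\end{equation}
\end{theorem}

Cases (i) and (ii) form the whole range considered in \cite{CLY26}, and they extend to unbounded $\Omega$ as well (Remark~\ref{rem:unb}). For instance, if $p<q\le d/m$ and $r=\infty$, the exponent supplied by \eqref{eq:CLY} is below $\frac pq\cdot\frac md$, while the true one is $\frac md$. No logarithm appears at the transition $\frac1q-\frac1r=\frac md$. When $q=p$, the upper bound in (i) and (ii) can also be interpolated from \cite{LM23}, a possibility mentioned in \cite{CLY26}. We know of no earlier estimate in case (iii). It shows, in particular, that the Bernstein numbers of Trudinger's embedding $V_0^1L^d\embed\exp L^{d'}$ have order $n^{-1/d}$. Note that \eqref{eq:mainC} is the formula \eqref{eq:mainL} with $p=d/m$, $q=1$ and $r=\infty$.

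One may next ask for exact values. On an interval, the embedding $V_0^1L^1\embed C$ has $a_n=c_n=\frac12$, $d_n=\frac14$ for $n\ge2$, and $i_n=b_n=\frac1{2n}$ \cite{LM19}. The first two formulas have counterparts in every dimension, but the obvious counterpart of the third is false. Let $\omega_d$ be the volume of the unit ball.

\begin{theorem}\label{thm:exact}
Put $\sigma=d^{-1}\omega_d^{-1/d}$. The embedding $V_0^1L^{d,1}(\Omega)\embed C(\Omega)$ satisfies
\[
 a_n=c_n=\sigma\quad(n\ge1),\qquad d_n=2^{-\frac1d}\sigma\quad(n\ge2),\qquad
 i_n=b_n=\sigma n^{-\frac1d}\quad(n=1,2).
\]
Moreover, there is $\delta=\delta(d)\in(0,1)$ such that
\begin{equation}\label{eq:strict}
 b_n\ge i_n\ge\sigma\bigl(n-\delta\lfloor n/3\rfloor\bigr)^{-\frac1d}>\sigma n^{-\frac1d}\quad\text{for all $n\ge3$}.
\end{equation}
\end{theorem}

We do not determine the exact values of $i_n$ and $b_n$ for $n\ge3$.

A few words on the method. The upper bounds in Theorems~\ref{thm:C} and~\ref{thm:L} all come from one statement. From now on $Q=[0,1]^d$, $\Pol$ is the space of polynomials of degree less than $m$, and $D=\dim\Pol$.

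\begin{proposition}\label{prop:part}
Let $E\subseteq W^{m,1}(Q)$ be a subspace with $Dn<\dim E<\infty$, and let $S$ be the unit sphere of a Euclidean norm on $E$. Let $u\mapsto w_u$ be an even continuous map from $S$ to $L^1(Q)$ with $w_u\ge0$ and $\|w_u\|_1\le1$. Then there are $u\in S$ and a partition of $Q$, up to null sets, into sets $R_1,\dots,R_n$ such that for every $j$
\begin{gather}
 \int_{R_j}w_u\le\frac2n,\label{eq:p1}\\
 |u(x)|\le C\int_{R_j}\frac{|\nabla^mu(y)|}{|x-y|^{d-m}}\d y\quad\text{for a.e.\ $x\in R_j$},\label{eq:p2}\\
 \|u\|_{L^{1^*}(R_j)}\le C\int_{R_j}|\nabla^mu|.\label{eq:p3}
\end{gather}
Here $1^*=d/(d-m)\in(1,\infty]$, and $C$ depends only on $d$ and $m$.
\end{proposition}

The sets $R_j$ are arcs of the Hilbert curve. The idea of ordering the cube along this curve is taken from \cite{LM19}, where it is combined with a zigzag theorem. We use the Borsuk--Ulam theorem instead, which lets us annihilate polynomials of any degree. That theorem is a classical tool for widths \cite{Pin85,DHM89}, and partitions that equidistribute a quantity attached to the function go back to Birman and Solomyak \cite{BS67}. The sharp exponent comes from choosing $w_u$ so that each level of $|\nabla^mu|$ receives a share of the $n$ pieces proportional to its contribution to $\|\nabla^mu\|_{p,q}^q$.

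Section~\ref{sec:back} fixes the definitions and lists the standard facts that we need. Proposition~\ref{prop:part} is proved in Section~\ref{sec:pre}. Section~\ref{sec:first} contains the proof of Theorem~\ref{thm:exact}, and Section~\ref{sec:higher} those of Theorems~\ref{thm:C} and~\ref{thm:L}.

\section{Background material}\label{sec:back}

\subsection{The $s$-numbers}
All spaces are real. The Approximation, Gelfand, Kolmogorov and Bernstein numbers of a bounded linear map $T\colon X\to Y$ are
\begin{align*}
 a_n(T)&=\inf_{\rank F<n}\|T-F\|, &
 c_n(T)&=\inf_{\codim M<n}\|T|_M\|,\\
 d_n(T)&=\inf_{\dim N<n}\ \sup_{\|x\|\le1}\dist(Tx,N), &
 b_n(T)&=\sup_{\dim E=n}\ \inf_{0\ne x\in E}\frac{\|Tx\|}{\|x\|},
\end{align*}
where $M,E\subseteq X$ and $N\subseteq Y$ are closed subspaces. The Isomorphism number $i_n(T)$ is the supremum of $\|A\|^{-1}\|B\|^{-1}$ over all Banach spaces $G$ with $\dim G\ge n$ and all $B\colon G\to X$, $A\colon Y\to G$ such that $ATB$ is the identity. In Theorem~\ref{thm:L} with $q<1$, where the domain is only quasi-normed, we allow $G$ to be quasi-normed too.

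These sequences are non-increasing, $i_n\le b_n\le\|T\|$, and $\max\{c_n,d_n\}\le a_n\le\|T\|$. For Banach spaces, each of the conditions $c_n\to0$ and $d_n\to0$ is equivalent to the compactness of $T$. See \cite{Pie74,Pin85}.

\subsection{Function spaces}
By $C(\Omega)$ we mean the continuous functions on $\overline\Omega$ with the supremum norm. Other functions are extended by zero when necessary, and $|\nabla^mu|$ is the Euclidean length. Let $f^*$ be the non-increasing rearrangement of $f$, let $\mu_f(\lambda)=|\{|f|>\lambda\}|$, and put
\[
 f^{**}(t)=\frac1t\int_0^tf^*=\sup_{|F|=t}\frac1t\int_F|f|.
\]
The map $f\mapsto f^{**}$ is subadditive. The Lorentz space $L^{p,q}$ is given by $\|f\|_{p,q}=\|t^{1/p-1/q}f^*(t)\|_{L^q(0,\infty)}$. In particular,
\[
 \|f\|_{d,1}=d\int_0^\infty\mu_f(\lambda)^{1/d}\d\lambda,
\]
and this is a norm. If $1<p<\infty$, replacing $f^*$ by $f^{**}$ gives an equivalent functional. Hence, for $f$ supported in $Q$,
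\begin{equation}\label{eq:Ldisc}
 \|f\|_{p,q}\asymp\bigl\|\bigl(2^{-k/p}f^{**}(2^{-k})\bigr)_{k\ge0}\bigr\|_{\ell^q}.
\end{equation}
For $1<q\le r\le\infty$ and $1/q+1/q'=1$ we set
\begin{equation}\label{eq:Zdef}
 \|u\|_{Z^{q,r}}=\bigl\|t^{-\frac1r}\bigl(\log\tfrac et\bigr)^{-\frac1{q'}-\frac1r}u^{**}(t)\bigr\|_{L^r(0,1)}.
\end{equation}
Splitting $(0,1)$ at the points $t_i=2^{1-2^i}$ and using the monotonicity of $u^{**}$, we get
\begin{equation}\label{eq:Zdisc}
 \|u\|_{Z^{q,r}}\asymp\bigl\|\bigl(2^{-i/q'}u^{**}(t_i)\bigr)_{i\ge0}\bigr\|_{\ell^r}.
\end{equation}
A fixed translation or dilation changes each of these functionals by a bounded factor. We shall often use the elementary inequality
\begin{equation}\label{eq:conv}
 \Bigl\|\Bigl(\sum_k2^{-\varepsilon|l-k|}|x_k|\Bigr)_l\Bigr\|_{\ell^r}\le C(\varepsilon,r)\|x\|_{\ell^r}\qquad(\varepsilon>0,\ 0<r\le\infty).
\end{equation}

\subsection{Sobolev embeddings}
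It is classical that $V_0^mL^{p,q}\embed L^{p^*,q}$ for $1<p<d/m$ and for $p=q=1$, $m<d$ \cite{Pee66,Alv77}, that $V_0^mL^{d/m,1}\embed C$ \cite{Ste81,Maz11}, and that $V_0^mL^{d/m,q}\embed Z^{q,q}$ for $q>1$, $m<d$ \cite{Han79,BW80}. So all the embeddings in our theorems are bounded.

Write $\Rz g(x)=\int|x-y|^{m-d}g(y)\d y$. Comparison with a ball centred at $x$ gives
\begin{equation}\label{eq:bath}
 \Rz g\le C\|g\|_1^{m/d}\quad\text{whenever $0\le g\le1$}.
\end{equation}
Let $K$ be a cube, or a union of two congruent cubes with a common face. Let $P_K$ be the orthogonal projection of $L^2(K)$ onto $\Pol$. It extends to $L^1(K)$, and $\sup_K|P_Kv|\le C|K|^{-1}\int_K|v|$. For $u\in W^{m,1}(K)$ and $f=|\nabla^mu|$, Sobolev's integral representation and the Sobolev--Poincar\'e inequality \cite[Chapter~1]{Maz11} give
\begin{equation}\label{eq:cube}
 |u-P_Ku|\le C\,\Rz(f\chi_K)\ \text{ a.e.\ in $K$},\qquad
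 \|u-P_Ku\|_{L^{1^*}(K)}\le C\int_Kf,
\end{equation}
with $C=C(d,m)$. Both estimates are valid for $m=d$ as well.

\subsection{The Hilbert curve}
An interval of generation $k\ge0$ is one of the intervals $[(j-1)2^{-dk},j2^{-dk}]\subseteq[0,1]$, $j\in\N$. For every $k$, the Hilbert curve \cite{But69,AN00} provides a bijection $I\mapsto K(I)$ from these intervals onto the closed dyadic subcubes of $Q$ of side $2^{-k}$, such that
\begin{enumerate}[(H1)]
\item $I\subseteq I'$ implies $K(I)\subseteq K(I')$;
\item adjacent intervals of the same generation go to cubes with a common face.
\end{enumerate}
For a closed interval $J\subseteq[0,1]$, let $R(J)$ be the union of all $K(I)$ with $I\subseteq J$. Then $|R(J)|=|J|$, and non-overlapping intervals give sets that are disjoint up to null sets. Consequently, a partition of $J$ into finitely many intervals induces a partition of $R(J)$ up to null sets, and $|R(J)\triangle R(J')|\le|J\triangle J'|$.

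\section{Preliminaries}\label{sec:pre}

The constants in this section depend only on $d$ and $m$. The first lemma is a higher-order substitute for the uniform John property of Hilbert arcs used in \cite{LM19}.

\begin{lemma}\label{lem:arc}
Let $J\subseteq[0,1]$ be a non-degenerate closed interval and let $R=R(J)$. Let $u\in W^{m,1}(Q)$ satisfy $\int_Ru\pi=0$ for all $\pi\in\Pol$, and put $f=|\nabla^mu|$. Then
\begin{equation}\label{eq:arc}
 |u|\le C\,\Rz(f\chi_R)\ \text{ a.e.\ in $R$},\qquad \|u\|_{L^{1^*}(R)}\le C\int_Rf.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_k$ be the union of the intervals of generation $k$ contained in $J$, and let $k_0$ be the least $k$ with $J_k\ne\emptyset$. Then $J_{k_0}$ consists of fewer than $2^{d+1}$ intervals of generation $k_0$. For $k\ge k_0$, the interval $J_{k+1}$ arises from $J_k$ by adding fewer than $2^d$ intervals of generation $k+1$ at each end. List the initial and the added intervals from left to right as $I_i$, where $i$ runs through a set of consecutive integers and $I_0$ has generation $k_0$.

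The cubes $K_i=K(I_i)$ do not overlap, and their union is $R$. Their sides $\ell_i$ do not increase as $i$ moves away from $0$, and each value occurs at most $2^{d+1}$ times. For $i\ne0$, let $i^-$ be the neighbour of $i$ closer to $0$. By (H1) and (H2), there is a cube $K_i'\subseteq K_{i^-}$ of side $\ell_i$ that shares a face with $K_i$. Put
\[
 T_i=\bigcup_{j\ge i}K_j\quad(i>0),\qquad T_i=\bigcup_{j\le i}K_j\quad(i<0).
\]
Consecutive cubes touch and their sides decay geometrically. Therefore $\diam(T_i\cup K_i')\le C\ell_i$ and $\diam R\le C\ell_0$.

Let $P_i=P_{K_i}u$ and $\delta_i=\sup_{T_i}|P_i-P_{i^-}|$. Telescoping gives
\begin{equation}\label{eq:tele}
 |u-P_0|\le\sum_i|u-P_i|\chi_{K_i}+\sum_{i\ne0}\delta_i\chi_{T_i}\quad\text{on $R$}.
\end{equation}
To estimate $\delta_i$, put $H=K_i\cup K_i'$ and $v=u-P_Hu$. Since $u-P_i=v-P_{K_i}v$, \eqref{eq:cube} yields
\[
 \int_{K_i'}|u-P_i|\le C\int_H|v|\le C\ell_i^m\int_Hf.
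\]
By scaling and the equivalence of norms on $\Pol$,
\begin{equation}\label{eq:delta}
 \delta_i\le C\ell_i^{-d}\int_{K_i'}|P_i-P_{i^-}|
 \le C\ell_i^{m-d}\int_Hf+C\ell_i^{-d}\int_{K_i'}|u-P_{i^-}|.
\end{equation}

Let $x\in T_i$. Then $\ell_i^{m-d}\le C|x-y|^{m-d}$ for $y\in H$, and
\[
 \ell_i^{-d}\int_{K_i'}|z-y|^{m-d}\d z\le C|x-y|^{m-d}\quad\text{for all $y\ne x$}.
\]
Indeed, the left side is always at most $C\ell_i^{m-d}$, and if $|x-y|>2\diam(T_i\cup K_i')$, then $|z-y|\ge|x-y|/2$ for all $z\in K_i'$. So \eqref{eq:delta} and the first estimate in \eqref{eq:cube} on $K_{i^-}$ give
\[
 \delta_i\le C\,\Rz(f\chi_{K_i\cup K_{i^-}})(x)\quad\text{for $x\in T_i$}.
\]
If we use instead H\"older's inequality and the second estimate in \eqref{eq:cube}, we get $\delta_i\le C\ell_i^{m-d}\int_{K_i\cup K_{i^-}}f$, and hence
\[
 \|\delta_i\chi_{T_i}\|_{1^*}\le C\int_{K_i\cup K_{i^-}}f.
\]
Each cube occurs in at most three of the unions $K_i\cup K_{i^-}$. Thus \eqref{eq:tele} and \eqref{eq:cube} prove \eqref{eq:arc} with $u-P_0$ on the left-hand sides.

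In particular, $\int_R|u-P_0|\le C\ell_0^m\int_Rf$. As $u$ is orthogonal to $P_0$ on $R$,
\[
 c\,\ell_0^d\sup_R|P_0|^2\le\int_{K_0}P_0^2\le\int_RP_0^2=\int_RP_0(P_0-u)\le C\ell_0^m\sup_R|P_0|\int_Rf.
\]
Hence $\sup_R|P_0|\le C\ell_0^{m-d}\int_Rf$. Since $\diam R\le C\ell_0$, the polynomial $P_0$ also satisfies both estimates in \eqref{eq:arc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:part}]
For $u\in S$ and $\tau\in[0,1]$ put
\[
 W_u(\tau)=\int_{R([0,\tau])}(w_u+1).
\]
This function is continuous, $W_u(1)\le2$, and $W_u(\tau')-W_u(\tau)\ge\tau'-\tau$ for $\tau<\tau'$. So the equations $W_u(\tau_j)=\frac jnW_u(1)$ determine points $0=\tau_0(u)<\dots<\tau_n(u)=1$. They are even functions of $u$. They are also continuous, because $|W_u-W_v|\le\|w_u-w_v\|_1$ implies $|\tau_j(u)-\tau_j(v)|\le2\|w_u-w_v\|_1$.

The sets $R_j(u)=R([\tau_{j-1}(u),\tau_j(u)])$ partition $Q$ up to null sets and satisfy \eqref{eq:p1}. Let $\pi_1,\dots,\pi_D$ be a basis of $\Pol$. The map
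\[
 S\ni u\mapsto\Bigl(\int_{R_j(u)}u\,\pi_l\Bigr)_{j\le n,\ l\le D}\in\R^{Dn}
\]
is odd and continuous. Since $\dim E>Dn$, it has a zero by the Borsuk--Ulam theorem. For this $u$, Lemma~\ref{lem:arc} gives \eqref{eq:p2} and \eqref{eq:p3}.
\end{proof}

\section{First-order embeddings}\label{sec:first}

In this section $V=V_0^1L^{d,1}(\Omega)$, and all $s$-numbers are those of $V\embed C(\Omega)$.

For a.e.\ $x$ we have $|u(x)|\le(d\omega_d)^{-1}\int|x-y|^{1-d}|\nabla u(y)|\d y$. Moreover, $\int_F|x-y|^{1-d}\d y\le d\omega_d^{1-1/d}|F|^{1/d}$ for every measurable $F$. The layer cake formula therefore gives the well-known inequality $\|u\|_\infty\le\sigma\|u\|_V$.

Apply it to the positive and negative parts of $u$. Since $\mu_{|\nabla u_+|}+\mu_{|\nabla u_-|}=\mu_{|\nabla u|}$, Minkowski's integral inequality yields
\begin{equation}\label{eq:pm}
 \|u_+\|_\infty^d+\|u_-\|_\infty^d\le\sigma^d\bigl(\|u_+\|_V^d+\|u_-\|_V^d\bigr)\le\sigma^d\|u\|_V^d.
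\end{equation}
A \emph{cone} is a function $(1-|x-z|/h)_+$. If $\phi_1,\dots,\phi_N$ are cones of the same radius over disjoint balls in $\Omega$, then
\begin{equation}\label{eq:cones}
 \|\pm\phi_1\pm\dots\pm\phi_N\|_V=N^{1/d}/\sigma.
\end{equation}

\begin{lemma}\label{lem:three}
There is $\delta=\delta(d)\in(0,1)$ such that $i_n\ge\sigma(n-\delta\lfloor n/3\rfloor)^{-1/d}$ for every $n\in\N$.
\end{lemma}

\begin{proof}
We first show that two touching cones of the same sign can be improved. Let $\phi_1,\phi_2$ be the cones over the unit balls $B_1,B_2$ centred at $\pm e_1$, and let $\phi=\phi_1+\phi_2$. For $0<h<L<\frac14$ put
\[
 \eta(x)=\min\{h,(L+h-|x|)_+\},\qquad\psi=(\eta-\phi)_+.
\]
The function $\phi+\psi=\max\{\phi,\eta\}$ is $1$-Lipschitz. Its gradient vanishes a.e.\ outside $\bigl((B_1\cup B_2)\setminus F_1\bigr)\cup F_2$, where
\[
 F_1=\{|x|<L,\ 0<\phi<h\},\qquad F_2=\{L<|x|<L+h\}\setminus(B_1\cup B_2).
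\]
As $h\to0$, the ratio $|F_1|/h$ tends to the area of $(\partial B_1\cup\partial B_2)\cap\{|x|<L\}$, which is at least $cL^{d-1}$. The ratio $|F_2|/h$ tends to the area of $\{|x|=L,\ |x_1|\le L^2/2\}$, which is at most $CL^d$. Choosing first $L$ and then $h$ small, we obtain $|F_1|-|F_2|\ge\delta\omega_d$ for some $\delta\in(0,1)$.

Now take points $z_1,z_2,z_3$ at mutual distance $2$ and the unit cones $\phi_j$ centred at them. Let $\psi_{ij}$ be the copy of $\psi$ attached to the pair $\phi_i,\phi_j$. It is supported within distance less than $\frac12$ from $(z_i+z_j)/2$. So the three functions $\psi_{ij}$ have disjoint supports, and the support of each misses the third ball and all the centres. For $y\in\R^3$ put
\[
 u_y=\sum_jy_j\phi_j+\sum_{i<j}\frac{y_i+y_j}2\,\psi_{ij}.
\]
Then $u_y(z_j)=y_j$. If $y\in\{-1,1\}^3$, then near $(z_i+z_j)/2$ the function $u_y$ equals $\pm(\phi_i+\phi_j+\psi_{ij})$ when $y_i=y_j$, and $\pm(\phi_i-\phi_j)$ otherwise. At least two of the three signs agree. Hence $|\nabla u_y|\le1$, and $\nabla u_y$ vanishes outside a set of measure $(3-\delta)\omega_d$.

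Take $\lfloor n/3\rfloor$ disjoint copies of this configuration and $n-3\lfloor n/3\rfloor$ further disjoint unit cones. Shrink them all into $\Omega$ by one similarity, which does not change the $L^{d,1}$ norm of the gradient. This defines a linear map $B\colon\ell^\infty_n\to V$. Its norm is attained at a vector of signs, so
\[
 \|B\|\le\bigl(n-\delta\lfloor n/3\rfloor\bigr)^{1/d}/\sigma.
\]
Evaluation at the $n$ centres is a map $A\colon C(\Omega)\to\ell_n^\infty$ of norm one, and $AB$ is the identity.
\end{proof}

\begin{lemma}\label{lem:gelf}
For every $n\in\N$ we have $c_n\ge\sigma$.
\end{lemma}

\begin{proof}
Let $M\subseteq V$ be a closed subspace of finite codimension, let $N\in\N$ and let $\varepsilon>0$. Every cone has norm $1/\sigma$, and the ball of this radius in $V/M$ is compact. So, among sufficiently many disjoint cones of equal radius, there are $\phi_0,\dots,\phi_N$ whose classes in $V/M$ are at mutual distance less than $\varepsilon$. The function $v=\phi_0-\frac1N\sum_{j=1}^N\phi_j$ satisfies $\|v\|_\infty=1$ and $\dist(v,M)<\varepsilon$. By \eqref{eq:cones}, $\|v\|_V\le(1+N^{1/d-1})/\sigma$. Hence the restriction of the embedding to $M$ has norm at least
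\[
 \frac{1-\sigma\varepsilon}{(1+N^{1/d-1})/\sigma+\varepsilon}.
\]
Let $\varepsilon\to0$ and $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:kolm}
For every $n\ge2$ we have $d_n=2^{-1/d}\sigma$.
\end{lemma}

\begin{proof}
The distance from $u$ to the constants is at most $\frac12(\|u_+\|_\infty+\|u_-\|_\infty)$. By \eqref{eq:pm}, this is at most $2^{-1/d}\sigma\|u\|_V$, which proves ``$\le$''.

Conversely, let $N\subseteq C(\Omega)$ have finite dimension. Let $v_h$ be the difference of two cones of radius $h$ whose centres $z_h^\pm$ are at distance $2h$, and let $g_h\in N$ be a best approximation of $v_h$. The functions $g_h$ are bounded by $2$, and hence equicontinuous. Therefore
\[
 2\dist(v_h,N)\ge2-|g_h(z_h^+)-g_h(z_h^-)|\to2\quad\text{as $h\to0$},
\]
while $\|v_h\|_V=2^{1/d}/\sigma$ by \eqref{eq:cones}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The embedding has norm at most $\sigma$, so Lemma~\ref{lem:gelf} gives $a_n=c_n=\sigma$. The Kolmogorov numbers are found in Lemma~\ref{lem:kolm}. Lemma~\ref{lem:three} gives \eqref{eq:strict} and the lower bounds for $i_1$ and $i_2$. Clearly $b_1\le\sigma$. Finally, the odd continuous function $\|u_+\|_\infty-\|u_-\|_\infty$ has a zero on the unit circle of any two-dimensional subspace of $V$. By \eqref{eq:pm}, this gives $b_2\le2^{-1/d}\sigma$.
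\end{proof}

\section{Higher-order Sobolev embeddings}\label{sec:higher}

We treat Theorems~\ref{thm:C} and~\ref{thm:L} together. The former corresponds to $p=d/m$, $q=1$, $r=\infty$ and $Y=C$. Put
\[
 \alpha=\frac md,\qquad\kappa=\min\Bigl\{\alpha,\frac1q-\frac1r\Bigr\}.
\]
Constants may now depend on $d,m,p,q,r$, on the spaces and on $\Omega$, but never on $n$.

\begin{lemma}\label{lem:low1}
Assume that $V_0^mX(\Omega)\embed Y(\Omega)$, and that $L^\rho(\Omega)\embed X(\Omega)$ and $Y(\Omega)\embed L^\rho(\Omega)$ for some $1\le\rho\le\infty$. Then $i_n(V_0^mX\embed Y)\ge cn^{-m/d}$.
\end{lemma}

\begin{proof}
By monotonicity, we may assume that $n=N^d$. Split a fixed cube in $\Omega$ into $n$ cubes of side $h\asymp1/N$. Let $u_j$ be rescaled copies of one smooth bump, supported inside the $j$-th cube and equal to $1$ on the concentric cube $F_j$ of side $h/2$. Put $By=\sum_jy_ju_j$, and let $(Au)_j$ be the mean of $u$ over $F_j$. Then $AB$ is the identity on $\ell^\rho_n$, and
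\[
 \|\nabla^mBy\|_X\le Ch^{d/\rho-m}\|y\|_{\ell^\rho},\qquad\|Au\|_{\ell^\rho}\le Ch^{-d/\rho}\|u\|_Y.
\]
Hence $i_n\ge ch^m$.
\end{proof}

In cases (i) and (ii), the test functions in the next lemma are essentially those of \cite{CLY26}. In case (iii) they are of Moser's logarithmic type.

\begin{lemma}\label{lem:low2}
Under the assumptions of Theorem~\ref{thm:L},
\[
 i_n(V_0^mL^{p,q}\embed Y)\ge cn^{-(\frac1q-\frac1r)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega$ contains the unit ball. Let $\mathcal A_k=\{2^{-k-1}<|x|\le2^{-k}\}$ and $g=\sum_{k\ge0}\eta_k2^{kd/p}\chi_{\mathcal A_k}$. Then $g^*(\omega_d2^{-d(l+1)})\le\sum_{k\le l}|\eta_k|2^{kd/p}$ for $l\ge0$, so \eqref{eq:conv} gives
\begin{equation}\label{eq:lac}
 \|g\|_{p,q}\le C\|\eta\|_{\ell^q}.
\end{equation}
Fix $\psi\in C_c^\infty(1,2)$ with $\psi=1$ on $[\frac54,\frac74]$. For $1\le i\le n$ put $u_i=h_i\,\psi\circ\xi_i$, where
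\begin{alignat*}{3}
 h_i&=2^{id/p^*},&\quad\xi_i(x)&=2^{i+1}|x|&\quad&\text{in cases (i), (ii)},\\
 h_i&=2^{i/q'},&\quad\xi_i(x)&=2^{-i}\log_2(1/|x|)&\quad&\text{in case (iii)}.
\end{alignat*}
The supports of these functions are disjoint. In cases (i) and (ii) we have $|\nabla^mu_i|\le C2^{id/p}\chi_{\mathcal A_i}$. In case (iii), where $m=d/p$, the chain rule gives
\[
 |\nabla^mu_i|\le C2^{-i/q}\sum_{2^i\le k<2^{i+1}}2^{kd/p}\chi_{\mathcal A_k}.
\]
By \eqref{eq:lac}, in all cases $By=\sum_iy_iu_i$ satisfies $\|\nabla^mBy\|_{p,q}\le C\|y\|_{\ell^q}$.

Let $F_i=\{\frac54\le\xi_i\le\frac74\}$, and let $(Au)_i$ be the mean of $u/h_i$ over $F_i$. Then $AB$ is the identity and $|(Au)_i|\le h_i^{-1}u^{**}(|F_i|)$. In cases (i) and (ii), $|F_i|=c2^{-id}$. In case (iii), $|F_i|\ge t_{i+i_0}$ for some $i_0=i_0(d)$. The description of $L^{p^*,r}$ by $u^{**}$, or \eqref{eq:Zdisc} respectively, gives $\|Au\|_{\ell^r}\le C\|u\|_Y$. So $A\colon Y\to\ell^q_n$ has norm at most $Cn^{1/q-1/r}$.
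\end{proof}

We turn to the upper bound. It uses no boundary condition.

\begin{lemma}\label{lem:up}
Let $p,q,r$ and $Y$ be as in Theorem~\ref{thm:C} or Theorem~\ref{thm:L}, with $r=1^*$ if $p=1$. Let $E\subseteq W^{m,1}(Q)$ be a subspace with $Dn<\dim E<\infty$ and $E\cap\Pol=\{0\}$, such that $|\nabla^mu|\in L^{p,q}(Q)$ for all $u\in E$. Then some non-zero $u\in E$ satisfies
\[
 \|u\|_{Y(Q)}\le Cn^{-\kappa}\|\nabla^mu\|_{L^{p,q}(Q)}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a Euclidean unit sphere of $E$. For $u\in S$ write $f=|\nabla^mu|$, and note that $f\not\equiv0$.

If $p=1$, apply Proposition~\ref{prop:part} with $w_u=f/\|f\|_1$. By \eqref{eq:p1} and \eqref{eq:p3},
\[
 \|u\|_{1^*}\le Cn^{1/1^*-1}\|f\|_1=Cn^{-\alpha}\|f\|_1,
\]
as required. From now on $p>1$, and so $\alpha<1$.

\emph{Step 1: the weight.} Put $\lambda_k=f^{**}(2^{-k})$ for $k\ge0$. These numbers are positive and non-decreasing, they tend to $\|f\|_\infty$, and $\lambda_{k+1}\le2\lambda_k$. Define
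\[
 \varphi_0=\frac{\min\{f,\lambda_1\}}{\lambda_1},\qquad
 \varphi_k=\frac{\min\{f,\lambda_{k+1}\}-\min\{f,\lambda_k\}}{\lambda_{k+1}}\quad(k\ge1).
\]
Then $0\le\varphi_k\le1$ and $f=\sum_k\lambda_{k+1}\varphi_k$. Also $\int_Q\varphi_k\le2^{-k}$, because $|\{f>\lambda_k\}|\le2^{-k}$. Set
\[
 \Lambda=\Bigl(\sum_{k\ge0}\bigl(2^{-k/p}\lambda_{k+1}\bigr)^q\Bigr)^{1/q},\qquad
 \beta_k=\frac{2^{-k/p}\lambda_{k+1}}{\Lambda},\qquad
 w_u=\sum_{k\ge0}\beta_k^q\,2^k\varphi_k.
\]
By \eqref{eq:Ldisc}, $\Lambda\asymp\|f\|_{p,q}$. Moreover $\sum_k\beta_k^q=1$, so that $\|w_u\|_1\le1$.

The map $u\mapsto w_u$ is even, and we check that it is continuous. Since $|f^{**}(t)-g^{**}(t)|\le t^{-1}\|f-g\|_1$, each $\lambda_k$ depends continuously on $u$, and so does each $\varphi_k\in L^1(Q)$. As $\dim E<\infty$, a single function in $L^{p,q}(Q)$ dominates $|\nabla^mu|$ for all $u\in S$. Since $q<\infty$, the series defining $\Lambda^q$ converges uniformly on $S$. Thus $\Lambda$ is continuous and bounded away from zero, and the series defining $w_u$ converges in $L^1(Q)$ uniformly on $S$.

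Let $u$ and $R_1,\dots,R_n$ be given by Proposition~\ref{prop:part}. Put $\theta_{kj}=2^k\int_{R_j}\varphi_k$ and $\theta_k=\max_j\theta_{kj}$. By the bound on $\int_Q\varphi_k$ and by \eqref{eq:p1},
\begin{equation}\label{eq:theta}
 \sum_j\theta_{kj}\le1\quad\text{for every $k$},\qquad\sum_k\beta_k^q\theta_{kj}\le\frac2n\quad\text{for every $j$}.
\end{equation}
Multiplying $u$ by a positive number changes neither $\beta_k$ nor $\varphi_k$. We may therefore assume that $\Lambda=1$, and we have to show that $\|u\|_Y\le Cn^{-\kappa}$.

\emph{Step 2: a rearrangement estimate.} By \eqref{eq:p2},
\[
 |u|\le C\sum_k\beta_k2^{k/p}U_k,\quad\text{where}\quad U_k=\sum_j\chi_{R_j}\Rz(\varphi_k\chi_{R_j}).
\]
We bound $U_k$ in two ways. First, \eqref{eq:bath} gives
\begin{equation}\label{eq:U1}
 U_k\le C2^{-k\alpha}\theta_{kj}^\alpha\quad\text{on $R_j$}.
\end{equation}
Second, let $F\subseteq Q$ be measurable. By the symmetry of the kernel, \eqref{eq:bath} and H\"older's inequality,
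\begin{align*}
 \int_FU_k&=\sum_j\int_{R_j}\varphi_k\,\Rz(\chi_{F\cap R_j})
 \le C2^{-k}\sum_j|F\cap R_j|^\alpha\theta_{kj}\\
 &\le C2^{-k}|F|^\alpha\Bigl(\sum_j\theta_{kj}^{1/(1-\alpha)}\Bigr)^{1-\alpha}
 \le C2^{-k}|F|^\alpha\theta_k^\alpha,
\end{align*}
where the last step uses $\sum_j\theta_{kj}\le1$. Hence
\begin{equation}\label{eq:U2}
 U_k^{**}(2^{-l})\le C2^{-k+l(1-\alpha)}\theta_k^\alpha.
\end{equation}
Use \eqref{eq:U1} for $k\le l$ and \eqref{eq:U2} for $k>l$. Recalling that $1/p^*=1/p-\alpha\ge0$, we obtain for every $l\ge0$
\begin{equation}\label{eq:master}
 2^{-\frac l{p^*}}u^{**}(2^{-l})\le C\max_j\sum_{k\le l}2^{-\frac{l-k}{p^*}}\beta_k\theta_{kj}^\alpha
 +C\sum_{k>l}2^{-\frac{k-l}{p'}}\beta_k\theta_k^\alpha.
\end{equation}
Now $\theta_{kj}\le1$, $0<\beta_k\le1$, $\kappa\le\alpha$ and $1-q\kappa\ge q/r$. So \eqref{eq:theta} gives
\begin{equation}\label{eq:key}
 \beta_k\theta_{kj}^\alpha\le(\beta_k^q\theta_{kj})^\kappa\beta_k^{1-q\kappa}\le(2/n)^\kappa\beta_k^{q/r}.
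\end{equation}

\emph{Step 3: the case $p<d/m$.} Here $1/p^*>0$ and $1/p'>0$. The sequence $(\beta_k^{q/r})_k$ has norm one in $\ell^r$. Insert \eqref{eq:key} into \eqref{eq:master} and apply \eqref{eq:conv} and \eqref{eq:Ldisc}. This gives $\|u\|_{p^*,r}\le Cn^{-\kappa}$.

\emph{Step 4: the case $p=d/m$.} Here $1/p^*=0$ and $q\ge1$. By \eqref{eq:key}, the second sum in \eqref{eq:master} is at most $Cn^{-\kappa}$. To treat the first, let $\Gamma$ be a non-empty finite set of indices. We sum the first inequality of \eqref{eq:key} over $\Gamma$ and apply H\"older's inequality with exponents whose reciprocals are $\kappa$, $\frac1q-\kappa$ and $\frac1{q'}$. Using \eqref{eq:theta} and $\frac1q-\kappa\ge\frac1r$, we get
\begin{equation}\label{eq:block}
 \sum_{k\in\Gamma}\beta_k\theta_{kj}^\alpha\le\Bigl(\frac2n\Bigr)^\kappa\Bigl(\sum_{k\in\Gamma}\beta_k^q\Bigr)^{1/r}(\#\Gamma)^{1/q'}.
\end{equation}

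If $q=1$ and $r=\infty$, the right side equals $(2/n)^\kappa$. Letting $l\to\infty$ in \eqref{eq:master}, we get $\|u\|_\infty\le Cn^{-\kappa}$.

If $q>1$, put $\Gamma_h=\{k:2^h\le k+1<2^{h+1}\}$ and $\gamma_h=(\sum_{k\in\Gamma_h}\beta_k^q)^{1/r}$ for $h\ge0$. Then $\#\Gamma_h=2^h$ and $\|\gamma\|_{\ell^r}=1$. Take $l=2^i-1$ in \eqref{eq:master} and apply \eqref{eq:block} to $\Gamma_0,\dots,\Gamma_i$. We find
\[
 2^{-i/q'}u^{**}(t_i)\le Cn^{-\kappa}\Bigl(\sum_{h\le i}2^{-(i-h)/q'}\gamma_h+2^{-i/q'}\Bigr).
\]
By \eqref{eq:conv} and \eqref{eq:Zdisc}, $\|u\|_{Z^{q,r}}\le Cn^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:L}]
We first prove that $b_n\le Cn^{-\kappa}$. We may assume that $\overline\Omega$ lies in the interior of $Q$. Then $V_0^mL^{p,q}(\Omega)$ is a subspace of $W^{m,1}(Q)$ that meets $\Pol$ only at zero. Lemma~\ref{lem:up} gives $b_{Dn+1}\le Cn^{-\kappa}$. The claim follows by monotonicity and the boundedness of the embedding, except in case (ii) with $r\ne1^*$.

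In that case, take the function $u$ that the lemma provides for $r=1^*$. If $r>1^*$, then $\kappa=\alpha$, and it suffices to use $L^{1^*}\embed L^{1^*,r}$. If $1<r<1^*$, define $\vartheta\in(0,1)$ by $\vartheta\alpha=1-1/r=\kappa$. H\"older's inequality and the embedding $V_0^mL^1\embed L^{1^*,1}$ give
\[
 \|u\|_{1^*,r}\le\|u\|_{1^*,1}^{1-\vartheta}\|u\|_{1^*}^{\vartheta}\le Cn^{-\kappa}\|\nabla^mu\|_1.
\]

For the lower bound, apply Lemma~\ref{lem:low1}. We take $\rho=\infty$ in Theorem~\ref{thm:C}, $p<\rho<p^*$ in cases (i) and (ii), and $p<\rho<\infty$ in case (iii). Together with Lemma~\ref{lem:low2}, this gives $i_n\ge cn^{-\kappa}$. Since $i_n\le b_n$, \eqref{eq:mainC} and \eqref{eq:mainL} follow.

Finally, the embedding in Theorem~\ref{thm:C} is not compact. Indeed, if $z\in\Omega$ and $\psi$ is a smooth bump with $\psi(0)=1$, the functions $\psi(k(x-z))$, for large $k$, are bounded in $V_0^mL^{d/m,1}(\Omega)$ and have no uniformly convergent subsequence. So $a_n$, $c_n$ and $d_n$ are $\asymp1$.
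\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:X}]
Since $\Omega$ is bounded, $L^\infty(\Omega)\embed X(\Omega)$. Lemma~\ref{lem:low1} with $\rho=\infty$ gives the lower bound. The embedding factors through $V_0^mL^{d/m,1}(\Omega)$, so Theorem~\ref{thm:C} gives the upper bound.
\end{proof}

\begin{remark}\label{rem:unb}
Let $\Omega$ be an arbitrary non-empty open set. As in \cite{CLY26}, let $W_0^mL^{p,q}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ with respect to $\sum_{k\le m}\|\nabla^ku\|_{p,q}$. Then \eqref{eq:mainC}, with the bounded continuous functions as the target, and cases (i) and (ii) of \eqref{eq:mainL} hold for this space too.

The lower bounds use only smooth functions supported in a fixed ball, on which the two Sobolev norms are equivalent. For the upper bound, let $E$ be a finite-dimensional subspace, and describe the Lorentz target by $u^{**}$. By monotone convergence and the compactness of the unit sphere of $E$, there is a cube $Q'$ such that every non-zero $u\in E$ satisfies $\nabla^mu\not\equiv0$ on $Q'$ and $\|u\chi_{Q'}\|_Y>\frac12\|u\|_Y$. In these cases the inequality of Lemma~\ref{lem:up} is invariant under dilations, so it holds on $Q'$ with the same constant. Case (ii) with $r\neq1^*$ then follows as above.
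\end{remark}

\end{document}
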